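\documentclass{llncs}
\begin{document}

\title{A short proof of the $O(\log k)$ ratio \\ for minimum-power edge-multicovers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the {\sf Minimum-Power Edge-Multi-Cover} ({\sf MPEMC}) problem we choose edges of a graph
so that each node $v$ gets at least $r(v)$ of them. Each node pays for its most expensive
chosen edge, and the total payment is to be minimized.
Cohen and Nutov proved that the problem has an $O(\log k)$-approximation algorithm,
where $k=\max_v r(v)$, and Belgi and Nutov recently reached the ratio $2$.
We give a short and elementary proof of the Cohen--Nutov theorem.
The algorithm adds stars that are affordable at the current price,
and doubles the price when none is left.
It has ratio $8(1+\log_2 k)$ and runs in nearly linear time.
The analysis rests on one double counting argument, and uses no linear program,
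no probability, and no result from the literature.
\end{abstract}

\section{Introduction} \label{s:intro}

\subsection{Motivation and the problem considered}

A wireless station that can reach its farthest neighbor reaches all the nearer ones
at no extra expense. The natural cost of a wireless network is therefore a sum over
stations rather than over links. A basic way to guard such a network against failures
is to demand several neighbors for each station. This degree problem also serves
as a subroutine for higher connectivity requirements \cite{HKMN,LN}.

Throughout, $G=(V,E)$ is a simple undirected graph with $n$ nodes, $m$ edges,
and edge costs $c(e) \geq 0$.

\begin{definition}
For $J \subseteq E$ and $v \in V$, let $d_J(v)$ be the number of edges of $J$ at $v$.
The {\em power} $p_J(v)$ is the largest cost among these edges, and is $0$ if there are none.
The power of $J$ is $p_J(V)=\sum_{v \in V} p_J(v)$.
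We call $J$ an {\em $r$-edge-cover} if $d_J(v) \geq r(v)$ for all $v \in V$.
\end{definition}

\noindent
{\sf Minimum-Power Edge-Multi-Cover} ({\sf MPEMC}): \\
{\em Instance:} A graph $G$, costs $c$, and integers $0 \leq r(v) \leq d_E(v)$ for $v \in V$. \\
{\em Objective:} Minimize $p_J(V)$ over all $r$-edge-covers $J \subseteq E$.

\vspace{0.2cm}

We write ${\sf opt}$ for the optimum and $k=\max_{v \in V} r(v)$, and we assume $k \geq 1$.

\subsection{Our results}

The ratio for {\sf MPEMC} went from $O(\log^4 n)$ \cite{HKMN} to $O(\log n)$ \cite{KMNT},
and then to $O(\log k)$, which is the main theorem of Cohen and Nutov \cite{CN}.
We prove that theorem anew, with an explicit constant and running time.

\begin{theorem} \label{t:main}
{\sf MPEMC} has a deterministic $8(1+\log_2 k)$-approximation algorithm
that uses $O((n+m)\log n)$ arithmetic operations.
\end{theorem}

The proof in \cite{CN} passes to a bipartite instance, searches for the value of ${\sf opt}$,
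repeatedly calls the $(1-1/e)$-approximation of \cite{KMNT} for a budgeted coverage problem,
and finally repairs the degrees that are still too small.
The extension to activation costs in \cite{N} follows the same plan.

Belgi and Nutov \cite{BN} recently gave two proofs of a constant ratio.
The first gives ratio $2$, which they show is tight under the Unique Games Conjecture.
It builds a distribution on the powers of each node in $16\Delta^2$ rounds of price updates,
where $\Delta$ is the maximum degree.
The second, written for activation costs, obtains such distributions from a linear program.
Both proofs then bound the expected shortage of a node under independent choices,
derandomize by conditional expectations, and repair the shortages.

Theorem~\ref{t:main} does not match the ratio of \cite{BN}; the contribution is its proof,
which needs none of the steps listed in the last two paragraphs.
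The algorithm is also faster than the $2$-approximation on graphs of large degree,
as the latter uses $O(n+m\Delta^2\log(\Delta+1))$ operations.

As in \cite{CN}, the theorem carries over to connectivity problems.
Ratio $\alpha$ for {\sf MPEMC} yields ratio $\alpha+4$ for
{\sf Minimum-Power $k$-Outconnected Subgraph} \cite{LN}.
It also yields ratio $\alpha+2\beta$ for {\sf Minimum-Power $k$-Connected Subgraph},
where $\beta$ is a ratio for the min-cost version \cite{HKMN}.

\subsection{Overview of the techniques}

Let $w_v$ be the cost of the $r(v)$-th cheapest edge at $v$.
At {\em price} $\lambda$, node $v$ offers $\lambda w_v$ for each edge it still lacks.
A star is added if the offers of its leaves together pay for the power of its center,
and each leaf could pay for its own power out of the total of its outstanding offers.
Thus the power added at one price is at most twice the sum of the outstanding offers.
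When no star can be added, the stars of an optimal solution certify that this sum
is at most $2{\sf opt}$. We may then double the price, and still spend only $O({\sf opt})$.
The price starts near $1/k$ and stops at $1$, where every missing edge is affordable on its own.

Several ingredients are borrowed. From \cite{CN}, which builds on \cite{KMNT}, we take
the potential $R_J$ defined below, the plan of $O(\log k)$ rounds of power $O({\sf opt})$ each,
and the idea of limiting the cost of an edge at $v$ in proportion to $w_v$ times the
requirement of $v$. Greedy selection of stars goes back to algorithms for set cover and
facility location \cite{C,H}, and was applied to the case $k=1$ in \cite{NKS}.
Geometrically changing thresholds are also a standard device, see \cite{BRS,BV}.
What we add is that a single price can govern both the centers and the leaves.
Any maximal sequence of affordable stars then does the work of the coverage subroutine,
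and no estimate of ${\sf opt}$ is needed.

\section{An $O(\log k)$-approximation (proof of Theorem~\ref{t:main})}

Recall that $w_v$ is the cost of the $r(v)$-th cheapest edge at $v$; put $w_v=0$ if $r(v)=0$.
For $J \subseteq E$ define the {\em residual bounds} and the {\em potential} by
$$
r_J(v)=\max\{r(v)-d_J(v),0\} \ , \qquad R_J=\sum_{v \in V} w_v r_J(v) \ .
$$
Neither increases when edges are added to $J$.
Every $r$-edge-cover has power at least $w_v$ at $v$.
Hence $\sum_{v \in V} w_v \leq {\sf opt}$, and so $R_\emptyset \leq k \cdot {\sf opt}$.

We sort the edges at each node by cost once, at the start.
One round of the algorithm is described by the next lemma, whose proof we postpone.

\begin{lemma} \label{l:round}
Given $J \subseteq E$ and $\lambda>0$, one can find in $O(n+m)$ operations
a set $I \subseteq E \setminus J$ such that:
\begin{itemize}
\item[{\rm (i)}] $p_I(V) \leq 2\lambda R_J$.
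\item[{\rm (ii)}] $\lambda R_{J \cup I} \leq 2{\sf opt}$.
\item[{\rm (iii)}] If $\lambda=1$ then $J \cup I$ is an $r$-edge-cover.
\end{itemize}
\end{lemma}

To derive Theorem~\ref{t:main}, let $q=\lfloor \log_2 k \rfloor$ and run the following algorithm.

\vspace{0.2cm}

\noindent
{\em Initialization:} $J \gets \emptyset$. \\
{\em Loop:} For $\lambda=2^{-q},2^{-q+1},\ldots,1$,
compute $I$ by Lemma~\ref{l:round} and set $J \gets J \cup I$.

\vspace{0.2cm}

The output is feasible by (iii).
Every round begins with $\lambda R_J \leq 4{\sf opt}$.
For the first round this holds because $R_\emptyset \leq k \cdot {\sf opt}$ and $k<2^{q+1}$.
For a later round it is (ii) for the preceding price $\lambda/2$.
So by (i), each round adds a set of power at most $8{\sf opt}$.
The power of a union is at most the sum of the powers,
hence the output has power at most $8(q+1){\sf opt}$.
Since $k<n$, the sorting and the $q+1$ rounds take $O((n+m)\log n)$ operations.

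\vspace{0.2cm}

It remains to prove Lemma~\ref{l:round}. Fix $\lambda>0$.
A {\em star} with {\em center} $u$ is a nonempty set $S$ of edges at $u$.
The other ends of these edges are its {\em leaves},
and $w(S)$ denotes the sum of $w_v$ over the leaves $v$.

\begin{definition}
Let $H \subseteq E$. A star $S \subseteq E \setminus H$ with center $u$ is
{\em affordable for $H$} if every edge $uv \in S$ satisfies:
\begin{itemize}
\item[{\rm (a)}] $r_H(v) \geq 1$ and $c(uv) \leq \lambda w_v r_H(v)$.
\item[{\rm (b)}] $c(uv) \leq \lambda w(S)$.
\end{itemize}
\end{definition}

\begin{lemma} \label{l:stuck}
Suppose that no star is affordable for $H$. Then $\lambda R_H \leq 2{\sf opt}$,
and if $\lambda=1$ then $H$ is an $r$-edge-cover.
\end{lemma}
\begin{proof}
Let $F$ be an optimal solution and let $A=\{v \in V: \lambda w_v r_H(v)>p_F(v)\}$.
The nodes outside $A$ contribute at most $p_F(V)={\sf opt}$ to $\lambda R_H$.

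For $u \in V$ let $S_u=\{uv \in F \setminus H: v \in A\}$, with center $u$.
Each edge $uv \in S_u$ satisfies (a), since $0 \leq c(uv) \leq p_F(v)<\lambda w_v r_H(v)$.
So if $S_u$ is nonempty, one of its edges violates (b), and this gives
$\lambda w(S_u) \leq p_F(u)$. The same bound holds for empty $S_u$, with $w(\emptyset)=0$.
Each $v \in A$ has at least $r_H(v)$ edges in $F \setminus H$,
and so is a leaf of at least $r_H(v)$ of the stars $S_u$. Therefore
$$
\lambda \sum_{v \in A} w_v r_H(v) \leq \sum_{u \in V} \lambda w(S_u)
\leq \sum_{u \in V} p_F(u) = {\sf opt} \ .
$$
Adding the two contributions gives $\lambda R_H \leq 2{\sf opt}$.

Now let $\lambda=1$, and suppose that $r_H(v) \geq 1$ for some $v$.
Then one of the $r(v)$ cheapest edges at $v$, say $uv$, is not in $H$.
As $c(uv) \leq w_v$, the star $\{uv\}$ with center $u$ is affordable, a contradiction.
\qed
\end{proof}

The set $I$ of Lemma~\ref{l:round} is computed as follows.
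\begin{enumerate}
\item Set $H \gets J$.
\item While some star $S$ is affordable for $H$, set $H \gets H \cup S$.
\item Return $I=H \setminus J$.
\end{enumerate}

Lemma~\ref{l:stuck} gives (ii) and (iii).
For (i), note that adding a star $S$ lowers the residual bound of each leaf by one,
and so lowers $R_H$ by at least $w(S)$. Hence the added stars satisfy $\sum_S w(S) \leq R_J$.
Consider a node $v$ and an edge at $v$ of an added star $S$.
If $v$ is a leaf of $S$, the edge costs at most $\lambda w_v r_J(v)$, by (a) and since $H \supseteq J$.
If $v$ is the center of $S$, the edge costs at most $\lambda w(S)$, by (b).
Summing over the nodes,
$$
p_I(V) \leq \sum_{v \in V} \lambda w_v r_J(v)+\sum_S \lambda w(S) \leq 2\lambda R_J \ .
$$

Finally, step~2 can be done by visiting each node $u$ once.
List the edges $uv \notin H$ that satisfy (a) in order of increasing cost,
and add the longest prefix that is an affordable star, if there is one.
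With running sums this takes $O(1+d_E(u))$ operations.
The added prefix contains every star $S$ with center $u$ that is affordable at this moment.
Indeed, the prefix ending at the last edge of $S$ contains $S$ and has the same largest cost,
so it is affordable too.
As $H$ grows, no star turns from unaffordable to affordable.
Hence no affordable star is left once all nodes have been visited.

This proves Lemma~\ref{l:round}, and with it Theorem~\ref{t:main}.

\section{Conclusions and open problems}

We have shown that adding affordable stars at doubling prices is enough to obtain
the $O(\log k)$ ratio of \cite{CN}, in nearly linear time.
Two questions remain: whether a constant ratio, known from \cite{BN},
has an equally elementary proof, and whether it can be reached within the same running time.

\end{document}
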